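\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Disappointment Hedging and Break-Even Bets:\\
A Short Proof of the Expectiled Utility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bellini, Maccheroni, Mao, Wang, and Wu (2025) axiomatized Gul's
model of disappointment aversion for Savage acts by means of probabilistic
sophistication, invariant biseparability, and disappointment hedging. This
paper gives a short, self-contained proof of their theorem. Utility profiles
of value zero can be added whenever their signs never conflict. This forces
the break-even odds of all bets to be a fixed multiple of the fair odds, and
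one algebraic identity then recovers every act from such bets. The same
argument covers finite and nonatomic state spaces, and both signs of the
disappointment coefficient.
\end{abstract}

\section{Introduction}

In the model of Gul (1991), an outcome is \emph{disappointing} when it is worth
less than the prospect that produced it. Given a utility $u$ and a coefficient
$\beta>-1$, the value of an act $X$ is the number $v$ such that
\begin{equation}\label{eq:balance}
\E\big[(u(X)-v)^+\big]=(1+\beta)\,\E\big[(v-u(X))^+\big].
\end{equation}
This way of writing the model is that of Bellini, Maccheroni, Mao, Wang, and Wu
(2025, henceforth BMMWW). It identifies $v$ as an expectile of $u(X)$ in the
sense of Newey and Powell (1987). The main axiomatization of BMMWW, their
Expectiled Utility Theorem, derives \eqref{eq:balance} from three conditions on
preferences.\footnote{It is their Theorem 4. Result numbers refer to the
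revision of arXiv:2508.05541 current in December 2026.}

Their proof reduces the problem to a functional that is additive on random
variables with the same disappointing states. It then has four stages:
\begin{enumerate}
\item On a finite state space, two additive functionals are built for each
event, extended from cones to the whole space, and represented by measures.
\item These measures are shown to be uniform.
\item The measures attached to different events are matched through a limit of
implicitly defined roots.
\item The result is carried to nonatomic spaces by dyadic approximation of
quantile functions and a continuity theorem for expectiles.
\end{enumerate}
An earlier version for real outcomes, in Bellini, Mao, Wang, and Wu (2024,
Proposition 1), rests on a more general representation with two subjective
probabilities. These are the two proofs that we know of.

The present paper proves the same theorem without any of the four stages. Its
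contributions are:
\begin{enumerate}
\item A direct derivation of \eqref{eq:balance} from \emph{bets}, that is,
random variables with one gain and one loss.
\item A single argument for finite and nonatomic spaces, with no approximation
of one by the other.
\item A proof that takes no result about expectiles or risk measures as given.
\end{enumerate}

\subsection{Outlook of the paper}

\subsubsection{From bets to acts}

Say that a utility profile \emph{breaks even} if its value is zero. The proof
makes three observations.

First, break-even profiles that never have opposite signs add up to a
break-even profile. Indeed, a small perturbation gives them the same
disappointing states.

Second, let $r(A,B)$ be the gain on $A$ that exactly offsets a unit loss on a
disjoint event $B$. By the first observation, $r$ is additive in $B$ and $1/r$
is additive in $A$. Since only probabilities matter, $r(A,B)$ is a constant
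multiple of $P(B)/P(A)$. Calling the constant $1+\beta$, all the bets
\[
Z_{A,B}=(1+\beta)P(B)1_A-P(A)1_B
\]
break even.

Third, suppose that $U$ has gains $a_i$ on events $A_i$ and losses $b_j$ on
events $B_j$, and that $\E[U^+]=(1+\beta)\E[U^-]$. Then
\[
\E[U^+]\,U=\sum_{i,j}a_ib_j\,Z_{A_i,B_j}.
\]
No two summands have opposite signs in any state, so $U$ breaks even. This is
\eqref{eq:balance}.

\subsubsection{Sources of the ideas}

The theorem, the axioms, and the reduction to a functional are due to BMMWW.
Two devices that we use also occur in their proofs. They add a small multiple
of an indicator to control disappointing states (Theorem 13), and they use
three-valued variables of value zero to compare events (Theorem 12). The
additivity of expectiles on variables with the same disappointing states is due
to Bellini, Cesarone, Colombo, and Tardella (2021).

The displayed identity is a statewise form of the classical formula that writes
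a centered law as a mixture of centered two-point laws, familiar from the
Skorokhod embedding; see Kallenberg (2002, Chapter 14) and Pinelis (2009). Sums
without sign conflicts are the conformal sums of Rockafellar (1969). Our
contribution is to notice that the axioms make such sums available, and that
they suffice both to find $\beta$ and to evaluate every act.

\subsubsection*{Synopsis}

Section~\ref{sec:framework} fixes notation and Section~\ref{sec:theory} states
the theorem. Appendix~\ref{app:properties} checks that expectiles have the
required properties. Appendix~\ref{app:functional} contains the three
observations above, and Appendix~\ref{app:proofs} translates between
preferences and functionals.

\section{Framework}\label{sec:framework}

The setting is that of BMMWW:
\begin{itemize}
\item The probability space $(\Omega,\F,P)$ is \emph{adequate}: $P$ is
nonatomic, or $\F$ is generated by a finite partition into two or more
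equiprobable cells.
\item Outcomes form a connected, separable metric space $\X$.
\item $\mathbb X$ is the set of measurable maps $\Omega\to\X$ with finite range,
called \emph{acts}. Outcomes are identified with constant acts.
\end{itemize}
In the nonatomic case, we use the standard fact that every event $E$ has
subevents of every probability in $[0,P(E)]$ (Sierpi\'nski, 1922).

Let $B_0$ be the space of measurable real functions on $\Omega$ with finite
range. For $I:B_0\to\R$ and $U\in B_0$, put $D_I(U)=\{U<I(U)\}$.

Write $s^+=\max\{s,0\}$ and $s^-=\max\{-s,0\}$. For $\beta>-1$, the function
\[
g_\beta(s)=s^+-(1+\beta)s^-=s-\beta s^-
\]
is continuous and strictly increasing. For $U\in B_0$, the map
$v\mapsto\E[g_\beta(U-v)]$ is therefore continuous and strictly decreasing. It
is nonnegative at $\min U$ and nonpositive at $\max U$. Its unique zero is the
\emph{expectile} $\E_\beta[U]$, and
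\begin{equation}\label{eq:sign}
\E_\beta[U]-v\quad\text{has the same sign as}\quad\E[g_\beta(U-v)].
\end{equation}
Thus $\E_\beta[u(X)]$ is the solution of \eqref{eq:balance}.

\section{Expectiled utility theory}\label{sec:theory}

\subsection{Axioms}

Let $\succsim$ be a binary relation on $\mathbb X$. It is
\emph{probabilistically sophisticated} (Machina and Schmeidler, 1992) if
$X\succsim Y$ whenever
\[
P(\omega:X(\omega)\succsim x)\ge P(\omega:Y(\omega)\succsim x)
\qquad\text{for every }x\in\X,
\]
and $X\succ Y$ whenever, in addition, one of these inequalities is strict.

It is \emph{invariant biseparable} if it is represented by $X\mapsto I(u(X))$,
where:
\begin{itemize}
\item $u:\X\to\R$ is continuous and nonconstant;
\item $I:B_0\to\R$ is monotone, satisfies $I(aU+b)=aI(U)+b$ for $a\ge0$ and
$b\in\R$, and has $0<I(1_F)<1$ for some event $F$.
\end{itemize}
We call $(u,I)$ a \emph{representation}. This is the definition in Section 4.1
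of BMMWW; equivalent behavioral axioms are given by Ghirardato, Maccheroni,
Marinacci, and Siniscalchi (2001, 2003, henceforth GMMS).

Because $\X$ is connected, $u(\X)$ is a nondegenerate interval. Any acts $X,Y$
therefore have a \emph{preference midpoint} $\frac12X\oplus\frac12Y$, an act
with
\[
u\big(\tfrac12X\oplus\tfrac12Y\big)=\tfrac12u(X)+\tfrac12u(Y).
\]
This notion does not depend on the representation (Lemma~\ref{lem:unique}).

The \emph{disappointing states} of $X$ are those in
$\{\omega:X(\omega)\prec X\}$. An invariant biseparable relation is
\emph{disappointment hedging} if
\[
\tfrac12W\oplus\tfrac12X\ \precsim\ \tfrac12W\oplus\tfrac12Y
\]
whenever $X\sim Y$ and the disappointing states of $W$ and $X$ coincide. It is
\emph{elation speculating} if the opposite weak preference holds in the same
circumstances.

\subsection{Representation}

\begin{theorem}[Expectiled utility; BMMWW]\label{th:main}
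In the framework of Section~\ref{sec:framework}, the following statements about
a binary relation $\succsim$ on $\mathbb X$ are equivalent:
\begin{enumerate}[(i)]
\item $\succsim$ satisfies probabilistic sophistication, invariant
biseparability, and disappointment hedging (resp.~elation speculating);
\item $\succsim$ is represented by $X\mapsto\E_\beta[u(X)]$ for some continuous
nonconstant $u:\X\to\R$ and some $\beta\ge0$ (resp.~$-1<\beta\le0$).
\end{enumerate}
The relation determines $\beta$, and it determines $u$ up to a positive affine
transformation.
\end{theorem}

\noindent\textbf{Remark.} Two-point laws also drive the characterizations of
expectiles among coherent risk measures in Weber (2006), Ziegel (2016), and
Delbaen, Bellini, Bignozzi, and Ziegel (2016); see also Feldman, Giesecke, and
Weber (2026, Proposition 5.1). Those results assume a convexity property under
mixtures of \emph{laws}. No such property is among the hypotheses of
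Theorem~\ref{th:main}, and a finite state space need not carry the mixtures.
Our bets take the value zero off $A\cup B$, which allows us to add them state
by state instead.

\appendix

\section{Properties of expectiles}\label{app:properties}

The facts in this section are known (Newey and Powell, 1987; Bellini, Klar,
M\"uller, and Rosazza Gianin, 2014; Bellini et al., 2021). They follow quickly
from \eqref{eq:sign}.

\begin{lemma}\label{lem:expectile}
Let $\beta>-1$ and $U,V,W\in B_0$.
\begin{enumerate}[(i)]
\item $\E_\beta[aU+b]=a\E_\beta[U]+b$ for $a\ge0$ and $b\in\R$.
\item If $P(U\ge t)\ge P(V\ge t)$ for all $t\in\R$, then
$\E_\beta[U]\ge\E_\beta[V]$. The conclusion is strict if the hypothesis is
strict at some $t$.
\item Suppose that $\E_\beta[U]=\E_\beta[V]$ and
$D_{\E_\beta}(W)=D_{\E_\beta}(U)$. Then $\E_\beta[W+U]\le\E_\beta[W+V]$ if
$\beta\ge0$, and the reverse inequality holds if $\beta\le0$.
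\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from $g_\beta(as)=ag_\beta(s)$.

(ii) With $v=\E_\beta[V]$, we have $\E[g_\beta(V-v)]=0$, so
\[
\E[g_\beta(U-v)]=\int_\R\big(P(U\ge t)-P(V\ge t)\big)\,g_\beta'(t-v)\,dt .
\]
Here $g_\beta'>0$ off the origin. The difference of probabilities is a
nonnegative, left-continuous step function, so it is positive on an interval if
it is positive anywhere. Now apply \eqref{eq:sign}.

(iii) By (i), we may subtract constants so that $U,V,W$ all have expectile
zero. For $Z\in\{U,V\}$,
\[
\E[g_\beta(W+Z)]=\E[g_\beta(W+Z)-g_\beta(W)-g_\beta(Z)]
=\beta\,\E[W^-+Z^--(W+Z)^-].
\]
The last integrand is nonnegative. It vanishes for $Z=U$, because
$\{W<0\}=\{U<0\}$. By \eqref{eq:sign}, $\E_\beta[W+U]=0$, while $\E_\beta[W+V]$
is zero or has the sign of $\beta$.
\end{proof}

\section{Characterizing expectiles through bets}\label{app:functional}

The next result is the difficult half of Theorem 12 of BMMWW.

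\begin{theorem}\label{th:functional}
Suppose that $I:B_0\to\R$ has the following properties:
\begin{enumerate}[\upshape(a)]
\item $I(aU+b)=aI(U)+b$ for $a\ge0$ and $b\in\R$;
\item $I(U)=I(V)$ if $U$ and $V$ have the same law;
\item $I(U)\ge I(V)$ if $U\ge V$, strictly if also $P(U>V)>0$;
\item $I(U+V)=I(U)+I(V)$ if $D_I(U)=D_I(V)$.
\end{enumerate}
Then $I=\E_\beta$ for some $\beta>-1$.
\end{theorem}

\begin{proof}
By (a) and (c), $I(0)=0$ and $|I(U)-I(V)|\le\max|U-V|$.

\medskip\noindent\emph{Step 1: sums without sign conflicts.}
For an event $D$ with $0<P(D)<1$, let
\[
K_D=\{U\in B_0:\ I(U)=0,\ \ U\le0\text{ on }D,\ \ U\ge0\text{ on }D^c\}.
\]
We claim that $K_D$ is a convex cone. By (a), only closure under addition needs
proof. For $U\in K_D$ and $\epsilon>0$, put $U_\epsilon=U+\epsilon1_{D^c}$. By
(c),
\[
0=I(U)<I(U_\epsilon)<I(U+\epsilon)=\epsilon .
\]
Since $U_\epsilon\le0$ on $D$ and $U_\epsilon\ge\epsilon$ on $D^c$, this gives
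$D_I(U_\epsilon)=D$. For $U,V\in K_D$, property (d) now yields
$0<I(U_\epsilon+V_\epsilon)<2\epsilon$. Letting $\epsilon\downarrow0$, we get
$I(U+V)=0$.

\medskip\noindent\emph{Step 2: break-even odds.}
Let $A,B$ be disjoint non-null events. On $[0,\infty)$, the map
$r\mapsto I(r1_A-1_B)$ is continuous and strictly increasing. It is negative at
$0$ and is at least $rI(1_A)-1$, where $I(1_A)>0$. It thus has a unique zero
$r(A,B)>0$. By (b), this zero depends only on $p=P(A)$ and $q=P(B)$. Moreover,
\[
r(A,B)1_A-1_B\in K_{A^c}
\qquad\text{and}\qquad
1_A-\frac{1_B}{r(A,B)}\in K_B .
\]
Adding within these cones gives, for pairwise disjoint non-null events $A,B,C$,
\[
r(A,B\cup C)=r(A,B)+r(A,C),\qquad
\frac1{r(A\cup C,B)}=\frac1{r(A,B)}+\frac1{r(C,B)} .
\]

These are Cauchy equations, which we solve as usual. Let $\mu$ be a positive
additive function on the non-null subevents of a non-null event $E$, with
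values that depend only on probabilities. If $E$ is cut into $m$ equiprobable
parts, a union of $k$ of them has value $(k/m)\mu(E)$. Hence
$\mu(C)=\mu(E)P(C)/P(E)$ for all $C$ in the finite case, and whenever
$P(C)/P(E)$ is rational in the nonatomic case. In the latter case, $\mu(C)$
increases with $P(C)$, so the formula again holds for all $C$.

Apply this to $r(A,\cdot)$ on $A^c$ and to $1/r(\cdot,B)$ on $B^c$. The ratio
\[
\gamma(p,q)=r(A,B)\,\frac pq
\]
is then constant in $q$ for fixed $p$, and constant in $p$ for fixed $q$. It is
defined for all positive values $p,q$ of $P$ with $p+q\le1$. If $(p,q)$ and
$(p',q')$ are two such pairs with $p\le p'$, then $(p,q')$ is a third, and
$\gamma(p,q)=\gamma(p,q')=\gamma(p',q')$. So $\gamma$ is a positive constant,
which we call $1+\beta$. By (a), for all disjoint non-null $A,B$,
\begin{equation}\label{eq:bet}
I(Z_{A,B})=0,\qquad\text{where }Z_{A,B}=(1+\beta)P(B)1_A-P(A)1_B .
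\end{equation}

\medskip\noindent\emph{Step 3: decomposition into bets.}
Both $I$ and $\E_\beta$ commute with the addition of constants. It is therefore
enough to show that $I(U)=0$ whenever $\E_\beta[U]=0$, that is, whenever
$\E[U^+]=(1+\beta)\E[U^-]$. By (b), we may set $U$ to zero on its null level
sets. If $U=0$, we are done. Otherwise both expectations are positive, and
\[
U=\sum_ia_i1_{A_i}-\sum_jb_j1_{B_j}
\]
with positive coefficients and pairwise disjoint non-null events. Then
\[
\sum_{i,j}a_ib_j\,Z_{A_i,B_j}
=(1+\beta)\E[U^-]\,U^+-\E[U^+]\,U^-
=\E[U^+]\,U .
\]
By \eqref{eq:bet}, each $Z_{A_i,B_j}$ lies in $K_D$ for $D=\{U<0\}$. By Step 1,
so does $U$. Hence $I(U)=0$.
\end{proof}

\section{Proofs of results in Section~\ref{sec:theory}}\label{app:proofs}

The uniqueness of utility is due to GMMS. For completeness we include a proof,
based on their construction of midpoints.

\begin{lemma}[GMMS]\label{lem:unique}
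If $(u,I)$ and $(\hat u,\hat I)$ are representations of the same relation, then
$\hat u=au+b$ for some $a>0$ and $b\in\R$. Moreover, $\hat I(1_F)=I(1_F)$
whenever $0<I(1_F)<1$.
\end{lemma}

\begin{proof}
We have $\hat u=\phi\circ u$ with $\phi$ strictly increasing on the interval
$J=u(\X)$. Fix $F$ with $\rho=I(1_F)\in(0,1)$, and put $\hat\rho=\hat I(1_F)$.
Write $s*t=\rho s+(1-\rho)t$. For $s\ge t$ in $J$, an act with utility $s$ on
$F$ and $t$ on $F^c$ is indifferent to an outcome of utility $s*t$. In the
second representation, this reads
\begin{equation}\label{eq:phi}
\phi(s*t)=\hat\rho\,\phi(s)+(1-\hat\rho)\phi(t).
\end{equation}
In particular, $0<\hat\rho<1$. For $m=(s+t)/2$, we have $s*m\ge m*t$ and
$(s*m)*(m*t)=s*t$. Applying $\phi$ and expanding by \eqref{eq:phi} gives
\[
\hat\rho(1-\hat\rho)\big(2\phi(m)-\phi(s)-\phi(t)\big)=0 .
\]
So $\phi$ preserves midpoints and, being increasing, is affine. Then
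\eqref{eq:phi} gives $\hat\rho=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For any representation $(u,I)$,
\[
\{\omega:X(\omega)\succsim x\}=\{u(X)\ge u(x)\},\qquad
\{\omega:X(\omega)\prec X\}=D_I(u(X)).
\]

(ii) $\Rightarrow$ (i). For an event $F$ with $0<P(F)<1$, the definition of the
expectile gives
\begin{equation}\label{eq:indicator}
\E_\beta[1_F]=\frac{P(F)}{1+\beta P(F^c)}\in(0,1).
\end{equation}
Together with Lemma~\ref{lem:expectile}(i)--(ii), this shows that
$(u,\E_\beta)$ is a representation. For $t$ outside the interval $u(\X)$, the
probability $P(u(X)\ge t)$ is the same for all acts. So
Lemma~\ref{lem:expectile}(ii) gives probabilistic sophistication. Parts (i) and
(iii) of that lemma give disappointment hedging when $\beta\ge0$ and elation
speculating when $\beta\le0$.

(i) $\Rightarrow$ (ii). Let $(u,I)$ be a representation. Property (a) of
Theorem~\ref{th:functional} holds by definition. Any finitely many elements of
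$B_0$ are turned into utility profiles of acts by a single map $U\mapsto aU+b$
with $a>0$. This map commutes with averaging, and by (a) it preserves the
ranking by $I$ and the sets $D_I$. The axioms therefore transfer to all of
$B_0$.

Probabilistic sophistication gives (b) and (c). For the strict part of (c),
compare the tail probabilities at a value $t$ of $U$ with $P(U=t>V)>0$.
Disappointment hedging gives
\begin{equation}\label{eq:hedge}
I(U)=I(V)\ \text{ and }\ D_I(W)=D_I(U)
\quad\Longrightarrow\quad I(W+U)\le I(W+V),
\end{equation}
and elation speculating gives the reverse inequality.

To prove (d), let $D_I(U)=D_I(V)$, and subtract constants so that
$I(U)=I(V)=0$. Take $W=U$ and use \eqref{eq:hedge} twice, the second time with
$U$ and $V$ exchanged in the statement:
\[
I(U+U)\le I(U+V)\le I(U+U).
\]
Under elation speculating, both inequalities are reversed. In either case
$I(U+V)=I(2U)=0$, which is (d). By Theorem~\ref{th:functional}, $I=\E_\beta$
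for some $\beta>-1$.

To find the sign of $\beta$, choose disjoint events $A,B$ of equal positive
probability. Both $U=(1+\beta)1_A-1_B$ and $V=(1+\beta)1_B-1_A$ have expectile
zero. Taking $W=U$ in \eqref{eq:hedge} gives
\[
0=I(2U)\le I(U+V)=I(\beta1_{A\cup B}).
\]
By (c), the last term has the sign of $\beta$. Hence $\beta\ge0$, and the
reverse inequality gives $\beta\le0$ under elation speculating.

Finally, Lemma~\ref{lem:unique} shows that $u$ is unique up to a positive
affine transformation. It also shows that $\succsim$ determines the number in
\eqref{eq:indicator}, and hence $\beta$.
\end{proof}

\end{document}
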